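# A Poisson construction of the nested stable trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien and Haas proved that the stable trees of all indices $\alpha\in(1,2]$, suitably rescaled, can be realised as one nested family. We give a short proof. We build a single branching system of segments, not depending on $\alpha$, in which some segments carry a level. Deleting the segments of level above $1/(\alpha-1)$, with their descendants, leaves the rescaled $\alpha$-stable tree. The trees are nested by definition, and their laws are identified by an elementary computation of densities.

## 1. Introduction

For $\alpha\in(1,2]$, let $\mathcal T_\alpha$ be the standard stable tree, with mass $1$ and branching mechanism $\lambda\mapsto\lambda^\alpha$ [3, 4]. We write $cT$ for the tree $T$ with distances multiplied by $c$. Gamma$(r)$ is the law with density proportional to $x^{r-1}e^{-x}$ on $(0,\infty)$. Put
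$$\beta=1-\frac1\alpha,\qquad \theta=\frac1{\alpha-1}\in[1,\infty),\qquad\text{so that}\quad \frac1\beta=\theta+1 .$$
Let $J_\alpha=\alpha G^\beta$, where $G$ is Gamma$(1+\beta)$ and independent of $\mathcal T_\alpha$.

**Theorem 1** (Curien and Haas [2, Theorem 1]). *There is a family $(\mathscr T_\alpha)_{1<\alpha\le2}$ of random compact real trees such that*

1. *$\mathscr T_\alpha$ has the law of $J_\alpha\mathcal T_\alpha$ for each $\alpha$;*
2. *$\mathscr T_{\alpha'}\subset\mathscr T_\alpha$ for all $1<\alpha\le\alpha'\le2$.*

**Previous work.** The only earlier proof I know is that of [2]. It starts from Marchal's growing discrete trees [10], which give the shapes of the finite marginals of $\mathcal T_\alpha$ computed by Duquesne and Le Gall [3]. It then has five steps.

- The rescaled discrete trees converge almost surely to the stable tree. This uses a result of [8] and concentration estimates.
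- Marchal's chain of index $\alpha$ contains a chain of index $\alpha'$, run with an independent random clock.
- This clock has a Mittag-Leffler limit, by the limit theorem for the Chinese restaurant process [11].
- A moment identity shows that the factors $J_\alpha$ absorb the Mittag-Leffler factors.
- Kolmogorov's extension theorem passes from finitely many indices to all of them.

Later line-breaking constructions [6, 7, 13] build $\mathcal T_\alpha$ directly from segments. They treat one index at a time, and their segment lengths are driven by processes that depend on $\alpha$.

**What is new.** We construct the whole family explicitly, in such a way that a segment has the same length and the same birth time in every tree containing it. The proof of Theorem 1 therefore needs no scaling limit of discrete trees, no random clock between two indices, no Mittag-Leffler variables and no extension theorem over $\alpha$. Its only substantial input is the Duquesne–Le Gall description of the marginals of a single stable tree, on which [2] also rests.

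The proof occupies Sections 2–4. Section 5, which is not needed for Theorem 1, recovers the Mittag-Leffler and pruning statements of [2] from the same construction.

**Borrowed ideas.** The weights $a(d)$ below are Marchal's [10], and their monotonicity in $\alpha$ is the key observation of [2]. Growing a tree by Poisson sampling at increasing intensity $\lambda$ is due to Pitman and Winkel [12] and to Duquesne and Winkel [5]. For fixed $\alpha$, our process is a conditioned, time-changed version of theirs, though we do not use their results. The additional observation is that, in the time scale $t=\lambda^\beta$, only the growth rate at existing branch points depends on $\alpha$. The embedding in $\ell^1$ is Aldous's [1].

## 2. The construction

A *stick* is a segment with two named ends, its *foot* and its *tip*. A stick born at time $s\ge1$ has an exponential length of rate $s$.

At time $1$, start with three independent sticks $S_0,S_1,S_2$ glued at their feet. Every stick $S$, born at time $s$, has children of two kinds.

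- **Shoots.** For each point $(x,t)$ of a Poisson process on $S\times(s,\infty)$ with intensity $dx\,dt$, a stick is born at time $t$ with its foot at $x$.
- **Twins.** For each point $(u,t)$ of a Poisson process on $I_S\times(s,\infty)$ with intensity $du\,dt/t$, a stick of *level* $u$ is born at time $t$ with its foot at the foot of $S$.

Here $I_S=(1,\infty)$ if $S$ is a shoot, and $I_S=(0,\infty)$ if $S$ is a twin. The stick $S_2$ counts as a shoot, and $I_{S_0}=I_{S_1}=\varnothing$. Each length and each Poisson process is drawn with fresh independent randomness.

There are countably many sticks. We place them in $\ell^1$, each parallel to its own coordinate axis, so that the $\ell^1$ distance is the distance along the sticks. Nothing so far depends on $\alpha$.

**Definition.** Delete every twin of level greater than $\theta=1/(\alpha-1)$, together with all its descendants. Call the remaining sticks the *$\alpha$-sticks*. Let $\mathscr T_\alpha$ be the closure of their union, rooted at the tip of $S_0$.

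Since $\theta$ decreases with $\alpha$, part 2 of Theorem 1 holds for every outcome. It remains to prove compactness and to identify the law of $\mathscr T_\alpha$. From now on, fix $\alpha$.

## 3. The marginals of a stable tree

For $n\ge2$, an *$n$-tree* is a finite unordered tree with positive edge lengths, with no vertex of degree $2$, and with $n+1$ leaves numbered $0,\dots,n$. Its *shape* is obtained by forgetting the lengths. Densities of $n$-trees are taken with respect to counting measure on shapes and Lebesgue measure on edge lengths. Constants of proportionality depend only on $n$ and $\alpha$.

For $d\ge3$, put
$$a(d)=(d-2)\theta-1=\frac{d-1-\alpha}{\alpha-1}\ \ge 0 .$$
For an $n$-tree $T$, let $L(T)$ be its total length, and set
$$A(T)=\sum_v a(d_v),\qquad w(T)=\prod_v\ \prod_{d=3}^{d_v-1}a(d),$$
where $v$ runs over the branch points and $d_v$ is the degree of $v$. If $T$ has $b$ branch points, then it has $e(T)=n+b$ edges, and $\sum_v(d_v-2)=n-1$. Hence
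$$A(T)=(n-1)\theta-b=(n-1)\theta+n-e(T).\tag{1}$$

Let $X_0$ be the root of $\mathcal T_\alpha$, and let $X_1,X_2,\dots$ be sampled independently from its mass measure. Let $R_n$ be the $n$-tree spanned by $X_0,\dots,X_n$. We use two standard facts.

**(F1)** The tree $\mathcal T_\alpha$ is compact and its mass measure has full support, since it is coded by a continuous function on $[0,1]$ [3, 4]. Hence $R_n\to\mathcal T_\alpha$ almost surely in Hausdorff distance.

**(F2)** ([3, Theorem 3.2.1], with the scaling of [3, Section 3.3].) Under the excursion measure, the mass $m$ of the stable tree is distributed according to a multiple of $m^{-1-1/\alpha}dm$. Given $m$, the tree is distributed as $m^\beta\mathcal T_\alpha$, with its mass measure multiplied by $m$. Mark the tree by a Poisson process with this mass measure as intensity. Given that there is at least one mark, the root and the marks span an ordered Galton–Watson tree with one ancestor. Its edge lengths are independent exponentials of rate $\alpha$, and its offspring law $(p_k)$ has generating function $r+(1-r)^\alpha/\alpha$.

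We restate (F2) for a fixed number of marks.

**Lemma 2.** *If $Y$ is Gamma$(n-1+\beta)$ and independent of $R_n$, then $\alpha Y^\beta R_n$ has density proportional to $w(T)e^{-L(T)}$.*

*Proof.* In (F2), condition on there being exactly $n$ marks. Number the marks uniformly at random, and give the root the number $0$. The mass now has density proportional to $m^{-1-1/\alpha}m^ne^{-m}$, so it is Gamma$(n-1+\beta)$. The spanned tree therefore has the law of $Y^\beta R_n$. After multiplication by $\alpha$, its edge lengths given its shape are independent exponentials of rate $1$.

Differentiating the generating function gives, for $k\ge2$,
$$k!\,p_k=(\alpha-1)\prod_{j=2}^{k-1}(j-\alpha)=(\alpha-1)^{k-1}\prod_{d=3}^{k}a(d).$$
A branch point $v$ has $k_v=d_v-1$ children, and a shape has $\prod_v k_v!$ orderings. So the probability of a shape is proportional to $\prod_v k_v!\,p_{k_v}=(\alpha-1)^{n-1}w(T)$. ∎

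## 4. Proof of Theorem 1

Reveal the $\alpha$-sticks in order of birth. The sticks that can produce twins at a branch point of current degree $d$ are one shoot and $d-3$ twins. They produce twins of level at most $\theta$ at total rate
$$\frac{(\theta-1)+(d-3)\theta}{t}=\frac{a(d)}t .$$
By the independence properties of Poisson processes, the tree thus grows by the following Markov rule.

> At time $t$, a new stick is attached at rate $1$ per unit length along the edges, and at rate $a(d_v)/t$ at each branch point $v$. Its length is exponential of rate $t$.

In state $T$, the total rate $L(T)+A(T)/t$ is bounded above and away from zero, so the next birth is well defined. Let $t_2=1$, and let $t_3<t_4<\cdots$ be the successive birth times, with corresponding sticks $S_3,S_4,\dots$. Let $T_n=S_0\cup\dots\cup S_n$. In statements about laws, we view $T_n$ as an abstract $n$-tree whose leaf $j$ is the tip of $S_j$.

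We compare this process with one built from the stable tree. Let $G$ be Gamma$(1+\beta)$. Given $G$, let $\lambda_3<\lambda_4<\cdots$ be the points of a Poisson process of rate $G$ on $(1,\infty)$. Take these variables independent of $\mathcal T_\alpha$ and $(X_i)$. Put $\lambda_2=1$, $s_n=\lambda_n^\beta$ and $J_\alpha=\alpha G^\beta$.

**Proposition 3.** *The sequences $(T_n,t_n)_{n\ge2}$ and $(J_\alpha R_n,s_n)_{n\ge2}$ have the same law.*

*Proof.* In both sequences, the $n$th tree determines the earlier ones as the subtrees spanned by its first leaves. It therefore suffices to show that $(T_n,t_3,\dots,t_n)$ and $(J_\alpha R_n,s_3,\dots,s_n)$ both have the density
$$f_n(T,t_3,\dots,t_n)=w(T)\,e^{-t_nL(T)}\,t_n^{-A(T)}\prod_{j=3}^nt_j^{\theta},\qquad 1=t_2<t_3<\dots<t_n.\tag{2}$$

*The sticks.* We use induction on $n$. For $n=2$, formula (2) reads $e^{-L(T)}$, which is the density of three independent exponentials of rate $1$.

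An $(n+1)$-tree $T^+$ arises in exactly one way by attaching a segment ending in leaf $n+1$ to an $n$-tree $T$. Let $\ell$ be the length of this segment, and write $t=t_{n+1}$. The probability that no birth occurs between $t_n$ and $t$ is
$$\exp\Big(-\int_{t_n}^t\Big(L(T)+\frac{A(T)}r\Big)dr\Big)=e^{-(t-t_n)L(T)}\,(t/t_n)^{-A(T)}.$$
Multiplying (2) by this probability gives
$$w(T)\,e^{-tL(T)}\,t^{-A(T)}\prod_{j=3}^nt_j^\theta .$$
It remains to multiply by the attachment rate and by the density $te^{-t\ell}$ of the new length. There are two cases.

- The segment is attached at position $x$ inside an edge of length $h$. The change of variables $(h,x)\mapsto(x,h-x)$ preserves Lebesgue measure, so the factor is $te^{-t\ell}$. Here $w(T^+)=w(T)$ and $A(T^+)=A(T)+\theta-1$.
- The segment is attached at a branch point $v$ of $T$. The factor is $a(d_v)e^{-t\ell}$. Here $w(T^+)=a(d_v)w(T)$ and $A(T^+)=A(T)+\theta$.

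In both cases $L(T^+)=L(T)+\ell$, and the product is
$$w(T^+)\,e^{-tL(T^+)}\,t^{-A(T^+)}\,t^\theta\prod_{j=3}^nt_j^\theta=f_{n+1}(T^+,t_3,\dots,t_{n+1}).$$

*The stable tree.* The density of $(G,\lambda_3,\dots,\lambda_n)$ is proportional to
$$g^\beta e^{-g}\cdot g^{n-2}e^{-g(\lambda_n-1)}=g^{n-2+\beta}e^{-g\lambda_n}.$$
So $Y=\lambda_nG$ is Gamma$(n-1+\beta)$ and is independent of $(\lambda_3,\dots,\lambda_n)$, whose density is proportional to $\lambda_n^{-(n-1+\beta)}$. Substituting $\lambda_j=s_j^{\theta+1}$, we find that $(s_3,\dots,s_n)$ has density proportional to
$$s_n^{-(n-1)\theta-n}\prod_{j=3}^ns_j^\theta .\tag{3}$$
Now $J_\alpha R_n=s_n^{-1}\cdot\alpha Y^\beta R_n$. By Lemma 2, its conditional density given $(s_3,\dots,s_n)$ is proportional to
$$s_n^{e(T)}\,w(T)\,e^{-s_nL(T)}.\tag{4}$$
By (1), the product of (3) and (4) is $f_n(T,s_3,\dots,s_n)$. The constant of proportionality is $1$, because $f_n$ is already known to be a probability density. ∎

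*End of the proof of Theorem 1.* Since $s_n\to\infty$, Proposition 3 gives $t_n\to\infty$ almost surely. So every $\alpha$-stick is one of the $S_n$, and $\mathscr T_\alpha$ is the closure of $\bigcup_nT_n$.

By (F1), the sequence $(J_\alpha R_n)$ converges almost surely to $J_\alpha\mathcal T_\alpha$, so it is Cauchy in Hausdorff distance. For $m\le n$, the Hausdorff distance between $T_m$ and $T_n$ is a function of the $n$-tree $T_n$. By Proposition 3, $(T_n)$ is therefore also almost surely Cauchy. As $\ell^1$ is complete, $\mathscr T_\alpha$ is compact and is the Hausdorff limit of $T_n$. Letting $n\to\infty$ in $T_n\overset{d}{=}J_\alpha R_n$, in the rooted Gromov–Hausdorff topology, gives
$$\mathscr T_\alpha\overset{d}{=}J_\alpha\mathcal T_\alpha .$$

Finally, almost surely the trees $\mathscr T_{1+1/k}$, $k\ge1$, are all compact real trees. Every $\mathscr T_\alpha$ is a closed connected subset of one of them. So, outside a single null set, all the $\mathscr T_\alpha$ are compact real trees. They are nested by definition. ∎

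## 5. The Mittag-Leffler factor and the pruning rule

Fix $1<\alpha<\alpha'\le2$, and use primes for the objects attached to $\alpha'$.

Curien and Haas prune $\mathcal T_\alpha$ as follows. Keep $R_2$. For $n\ge3$, consider the branch joining $X_n$ to $R_{n-1}$.

- If it is attached outside the tree kept so far, discard it.
- If it is attached inside an edge of the kept tree, keep it.
- If it is attached at a branch point of degree $d'$ in the kept tree and $d$ in $R_{n-1}$, keep it with probability
$$\frac{a'(d')}{a(d)}=\frac{(d'-1-\alpha')(\alpha-1)}{(d-1-\alpha)(\alpha'-1)} .$$

Let $\mathfrak T_{\alpha,\alpha'}\subset\mathcal T_\alpha$ be the closure of what is kept. In [2], $X_0$ is a further sample point instead of the root. This gives the same law, by invariance under uniform re-rooting [9].

The generalised Mittag-Leffler law $\mathrm{ML}(\gamma,\eta)$ is characterised by its moments of order $p\ge0$, which are [11]
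$$\frac{\Gamma(1+\eta)\,\Gamma(1+\eta/\gamma+p)}{\Gamma(1+\eta/\gamma)\,\Gamma(1+\eta+p\gamma)} .$$

**Corollary 4** ([2, Proposition 2 and Theorem 3]). *The subtree $\mathfrak T_{\alpha,\alpha'}$ of $\mathcal T_\alpha$ has the law of $(\alpha'/\alpha)Z^{\beta'}\mathcal T_{\alpha'}$, where $Z$ is $\mathrm{ML}(\beta/\beta',\beta)$ and independent of $\mathcal T_{\alpha'}$.*

*Proof.* The law of large numbers gives $n/\lambda_n\to G$, that is, $\alpha n^\beta/s_n\to J_\alpha$. By Proposition 3, we may therefore realise everything on the space of the sticks by setting
$$J_\alpha=\alpha G^\beta=\lim_{n\to\infty}\frac{\alpha n^\beta}{t_n},\qquad \mathcal T_\alpha=J_\alpha^{-1}\mathscr T_\alpha,\qquad X_n=\text{tip of }S_n .$$
The sequence $R_n=J_\alpha^{-1}T_n$, and hence $\mathcal T_\alpha$, is then independent of $\mathbf t=(t_n)_{n\ge2}$. Do the same for $\alpha'$, and define $Z$ by $J_{\alpha'}/J_\alpha=(\alpha'/\alpha)Z^{\beta'}$. Then
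$$\mathcal T_\alpha\ \supset\ J_\alpha^{-1}\mathscr T_{\alpha'}=(\alpha'/\alpha)Z^{\beta'}\,\mathcal T_{\alpha'} .$$
Call the $\alpha'$-sticks *blue*. There are three things to check.

*The blue sticks follow the pruning rule.* A shoot is blue exactly when its parent is. Consider next a twin born, in the $\alpha$-process, at a branch point $v$ of degree $d$. Its parent and level are uniformly distributed on the disjoint union of the intervals $I_S\cap(0,\theta]$, where $S$ runs over the existing $\alpha$-sticks with foot at $v$. This union has length $a(d)$.

The choice of parent and level does not affect later rates in the $\alpha$-process. These choices thus remain independent and uniform given the whole sequence $(T_n,t_n)_{n\ge2}$.

The twin is blue exactly when its parent is blue and its level is at most $\theta'$. Such choices have total length $a'(d')$ if $v$ has degree $d'$ in the blue tree, and there are none if $v$ is outside the blue tree. This is the pruning rule, so $J_\alpha^{-1}\mathscr T_{\alpha'}$ is a realisation of $\mathfrak T_{\alpha,\alpha'}$.

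*The law of $Z$.* The rule just found involves only the shapes of the $T_n$, which are independent of $\mathbf t$. So the sequence of colours is independent of $\mathbf t$. Let $n_k$ be the index of the blue stick $S'_k$ among the $\alpha$-sticks, so that $t'_k=t_{n_k}$. Then
$$\frac{J_{\alpha'}}{J_\alpha}=\lim_{k\to\infty}\frac{\alpha'k^{\beta'}}{\alpha\, n_k^{\beta}}$$
is a function of the colours. Hence $Z$ is independent of $G$. Since $G'=ZG^{\beta/\beta'}$, for $p\ge0$ we get
$$\mathbb E[Z^p]=\frac{\mathbb E[(G')^p]}{\mathbb E[G^{p\beta/\beta'}]}=\frac{\Gamma(1+\beta)\,\Gamma(1+\beta'+p)}{\Gamma(1+\beta')\,\Gamma(1+\beta+p\beta/\beta')} .$$
These are the moments of $\mathrm{ML}(\beta/\beta',\beta)$.

*$Z$ is independent of $\mathcal T_{\alpha'}$.* Condition on the blue history $(T'_k,t'_k)_{k\ge2}$. The non-blue $\alpha$-sticks are the twins of blue sticks with level in $(\theta',\theta]$, together with the $\alpha$-sticks descending from them.

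Since $\theta'\ge1$, each blue stick $S'_k$ with $k\ge2$ produces such twins at rate $(\theta-\theta')/t$ after time $t'_k$, whether it is a shoot or a twin. Each such twin founds an independent family, whose birth times have a law depending only on the founder's birth time. So the conditional law of $\mathbf t$ given the blue history depends only on $\mathbf t'$.

The tree $\mathcal T_{\alpha'}$ is a function of the blue history and is independent of $\mathbf t'$. It is therefore independent of the pair $(\mathbf t,\mathbf t')$, which determines $Z$. ∎

## References

1. D. Aldous, The continuum random tree I, *Ann. Probab.* 19 (1991), 1–28.
2. N. Curien and B. Haas, The stable trees are nested, *Probab. Theory Related Fields* 157 (2013), 847–883. arXiv:1207.5418.
3. T. Duquesne and J.-F. Le Gall, *Random Trees, Lévy Processes and Spatial Branching Processes*, Astérisque 281 (2002). arXiv:math/0509558.
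4. T. Duquesne and J.-F. Le Gall, Probabilistic and fractal aspects of Lévy trees, *Probab. Theory Related Fields* 131 (2005), 553–603.
5. T. Duquesne and M. Winkel, Growth of Lévy trees, *Probab. Theory Related Fields* 139 (2007), 313–371.
6. C. Goldschmidt and B. Haas, A line-breaking construction of the stable trees, *Electron. J. Probab.* 20 (2015), no. 16.
7. C. Goldschmidt and L. Hill, The stable trees revisited, arXiv:2512.17533.
8. B. Haas, G. Miermont, J. Pitman and M. Winkel, Continuum tree asymptotics of discrete fragmentations and applications to phylogenetic models, *Ann. Probab.* 36 (2008), 1790–1837.
9. B. Haas, J. Pitman and M. Winkel, Spinal partitions and invariance under re-rooting of continuum random trees, *Ann. Probab.* 37 (2009), 1381–1411.
10. P. Marchal, A note on the fragmentation of a stable tree, *Fifth Colloquium on Mathematics and Computer Science*, DMTCS Proc. AI (2008), 489–499.
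11. J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Math. 1875, Springer, 2006.
12. J. Pitman and M. Winkel, Growth of the Brownian forest, *Ann. Probab.* 33 (2005), 2188–2211.
13. F. Rembart and M. Winkel, A binary embedding of the stable line-breaking construction, *Stochastic Process. Appl.* 163 (2023), 424–472.
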